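\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\title[Binding energy in the Einstein--Vlasov system]
 {A sharp binding-energy threshold for the spherically symmetric
 Einstein--Vlasov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the ADM mass of a static, spherically symmetric solution of
the Einstein--Vlasov system exceeds $\sqrt{8/9}$ times its rest mass, and
that this constant is optimal. The same threshold holds for
time-dependent solutions. Below it, a solution cannot settle to an
equilibrium, and within an explicit time it either breaks down or becomes
more compact than every equilibrium. The proof rests on a localized virial
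whose weight follows the gravitational redshift of the solution.
\end{abstract}
\maketitle

\section{Introduction}

The Einstein--Vlasov system describes a star cluster as a collisionless
gas moving in its own gravitational field. For spherically symmetric,
asymptotically flat solutions with metric
$-e^{2\mu}\mathrm dt^2+e^{2\lambda}\mathrm dr^2+r^2\mathrm d\Omega^2$,
it reads, in geometric units,
\begin{equation}\label{eq:EV}
 \begin{cases}
 \displaystyle f_t+e^{\mu-\lambda}\frac w\gamma f_r
  -\Bigl(\lambda_tw+e^{\mu-\lambda}\mu_r\gamma
         -e^{\mu-\lambda}\frac{L}{r^3\gamma}\Bigr)f_w=0,\\[6pt]
 \displaystyle e^{-2\lambda}=A:=1-2x,\qquad x:=\frac mr,\qquad
   m(t,r):=\int_0^r\rho\dd s,\\[6pt]
 \displaystyle r\mu_r=\frac{x+p}{A},\qquad \mu(t,\infty)=0.
 \end{cases}
\end{equation}
The particles have unit rest mass, radial momentum $w$, squared angular
momentum $L$, and Lorentz factor $\gamma=(1+w^2+L/r^2)^{1/2}$. The moments
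of their distribution $f(t,r,w,L)\ge0$ are
\[
 (\rho,j,p,q,n)=4\pi^2\iint
   \Bigl(\gamma,\ w,\ \frac{w^2}{\gamma},\ \frac{L}{r^2\gamma},\ 1\Bigr)
   f\dd w\dd L .
\]
These are $4\pi r^2$ times the energy density, the radial momentum
density, the radial pressure, twice the tangential pressure, and the
number density. The rest mass within radius $r$ is
$N(t,r)=\int_0^r nA^{-1/2}\dd s$. The ADM mass $M=m(t,\infty)$ and the
total rest mass $N=N(t,\infty)$ are conserved. Solutions are always
regular in the sense of Rein and Rendall \cite{RR}. In particular $A>0$,
and $f$ is $C^1$ and compactly supported in Cartesian phase space, locally
uniformly in time.

In Newtonian gravity, scaling produces steady states of given mass and
arbitrarily negative energy. For the special-relativistic Vlasov--Poisson
system, Glassey and Schaeffer \cite{GS} showed by a virial argument that
spherical solutions of negative total energy blow up. Their criterion is
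empty for \eqref{eq:EV}, because $M>0$. The natural substitute is a
threshold for the \emph{fractional binding energy} $1-M/N$.

This quantity has been followed along particular families of equilibria
since the work of Zel'dovich and Podurets \cite{ZP}, mainly as an
indicator of stability; see G\"unther, Straub, and Rein \cite{GSR} and
Lin and Wang \cite{LW}. Much less is known about arbitrary equilibria.
Andr\'easson's sharp bound $2m/r\le8/9$ \cite{A08} implies $N\le3M$.
Calogero, Calvo, S\'anchez, and Soler \cite{CCSS} derived a virial
identity for \eqref{eq:EV} and deduced $|N/M-1|\le e^{-\mu(0)}-1$ for
static solutions. As they point out, the central redshift on the right is
not conserved, so it is unclear whether this is the relativistic
counterpart of the Newtonian energy bound.

Known collapse theorems reach a black hole, but they start from specially
prepared matter. Andr\'easson, Kunze, and Rein \cite{AKR} treat ingoing
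shells with $2m/r$ close to one. Andr\'easson and Rein \cite{AR} treat
data close to a homogeneous ball of dust. Our threshold involves only $M$
and $N$, and we determine it exactly. Throughout,
\[
 c=\sqrt{8/9}.
\]
This is the classical value of the energy per unit rest mass on the
innermost stable circular orbit of the Schwarzschild metric.

\begin{theorem}\label{thm:static}
Every static solution of \eqref{eq:EV} satisfies $m(r)>cN(r)$ wherever
$m(r)>0$, and
\begin{equation}\label{eq:H}
 \int_0^r e^{2\lambda}\dd m\le 3m(r)\qquad\text{for all }r>0 .
\end{equation}
The supremum of $1-M/N$ over nontrivial static solutions equals
$1-c=0.0571\ldots$, and it is not attained.
\end{theorem}

Condition \eqref{eq:H} bounds the compactness on average over the mass in
each ball. It holds automatically if $2m/r\le2/3$ everywhere, and by
Theorem~\ref{thm:static} it holds for every equilibrium, however
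relativistic. Our main result extends the mass bound to time-dependent
solutions.

\begin{theorem}\label{thm:main}
Consider a solution of \eqref{eq:EV} with $M<cN$.
\begin{enumerate}
\item If the solution exists and satisfies \eqref{eq:H} at all times in
 $[t_1,t_2]$, then
 \[
  t_2-t_1\le\frac{330\,M^2}{cN-M}.
 \]
\item If the solution is global, then $m(t,\cdot)$ and $N(t,\cdot)$ do not
 converge pointwise, as $t\to\infty$, to the mass and rest-mass functions
 of a static solution or of Minkowski space.
\end{enumerate}
Both statements fail if $c$ is replaced by a larger constant.
\end{theorem}

Thus, in every time interval longer than $330M^2/(cN-M)$, the solution
breaks down or violates \eqref{eq:H}. In the second case it contains a
sphere with $r<3m$. The data themselves need not be very compact. Take
slow particles with $m\le x_0r$, and with equality on a long interval.
Then $M/N$ is close to $\sqrt{1-2x_0}$, so $M<cN$ is possible as soon as
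$2x_0>1/9$.

\begin{remark}
Theorem~\ref{thm:main} stops short of gravitational collapse. We expect
that $M<cN$ forces geodesic incompleteness, but we do not prove this. We
cannot exclude a global solution that violates \eqref{eq:H} again and
again without forming a trapped surface.
\end{remark}

\subsection{Outline of the proof}

\paragraph{\textbf{The static inequality.}}
Put $\tau=\rho-p-q$. The virial identity compares the mass density $\rho$
with $\rho/(3A)+2\tau/3$. By Cauchy--Schwarz, the latter is at least
$cn/\sqrt A$. For a static solution this gives $B(r)\le0$, where
\[
 B=cN(t,r)-m(t,r).
\]

\paragraph{\textbf{The redshift.}}
For a time-dependent solution, the same computation bounds the derivative
of the virial from below by $\frac32\int e^{\mu+\lambda}\dd B$, in place
of $\frac32(cN-M)$. The factor $e^{\mu+\lambda}$ suppresses the inner
region. A strongly bound core can therefore be outweighed by an unbound
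envelope, and the integral has no sign. We compensate with a weight
$\Theta$ built from the mass function.

\paragraph{\textbf{The time derivative of the weight.}}
Differentiating $\Theta$ produces a nonlocal term of indefinite sign. It
couples the flux through a sphere to the virial $z$ of the ball inside
it. We absorb this term by a Hardy-type inequality. The estimate closes
because, under \eqref{eq:H}, a ball cannot have both a large virial and a
large binding energy. The outcome is a virial of size $O(M^2)$ whose
derivative is at least $\sqrt3\,(cN-M)/c$.

\paragraph{\textbf{Optimality.}}
Equality is approached by Einstein's clusters of circular orbits \cite{E}
with $m=r/6$. We approximate them by regular static solutions made of
nested thin shells.

\section{The localized virial identity}\label{sec:virial}

Since $\tau=4\pi^2\iint\gamma^{-1}f\dd w\dd L$, the Cauchy--Schwarz
inequality gives
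\begin{equation}\label{eq:moments}
 p,q,\tau\ge0,\qquad j^2\le\rho p,\qquad n^2\le\rho\tau,\qquad
 j^2+n^2\le\rho^2 .
\end{equation}
Write $\delta=\mu+\lambda$. The field equations and the conservation of
energy give
\begin{equation}\label{eq:field}
 rx_r=\rho-x,\qquad r\delta_r=\frac{\rho+p}{A},\qquad
 rx_t=-Ae^\delta j .
\end{equation}
Multiply the Vlasov equation by $w$ and integrate in $(w,L)$. The two
terms containing $w^2L/\gamma^3$ cancel, leaving
\[
 j_t+2\lambda_tj+e^{\mu-\lambda}\bigl(p_r+\mu_r(\rho+p)-q/r\bigr)=0 .
\]
By \eqref{eq:field}, this is
\begin{equation}\label{eq:momentum}
 \partial_t\Bigl(\frac jA\Bigr)=-\partial_r(e^\delta p)
   +\frac{e^\delta}{r}\Bigl(q-\frac{x(\rho+p)}{A}\Bigr).
\end{equation}

Fix $R>0$ and define
\begin{equation}\label{eq:weights}
 \phi=\min\{r,R\},\qquad \chi=\min\Bigl\{\frac xA,1\Bigr\},\qquad
 \Theta=\exp\int_r^\infty\chi\,\frac{\mathrm ds}{s},\qquad
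 W=\Theta e^\delta .
\end{equation}
Note that $\chi=x/A$ exactly when $x\le1/3$. Without the truncation,
$-\log\Theta$ would be the part $\hat\mu$ of $\mu$ used in
\cite[Sect.~4]{AKR}, where its time derivative is also computed. The
truncation makes $r\Theta$ nondecreasing in $r$. The localized virial and
its normalized version on the ball of radius $r$ are
\begin{equation}\label{eq:Y}
 Y(t)=-\int_0^\infty\phi\Theta\frac jA\dd r,\qquad
 z(t,r)=\frac1{r^2\Theta}\int_0^r\phi\Theta\frac jA\dd s .
\end{equation}
We write $\one$ for the indicator function of $\{x\le1/3\}$.

\begin{lemma}\label{lem:virial}
The function $Y$ is locally Lipschitz. For almost every $t$ we have
$Y'=\int_0^\infty WD\dd r$, where
\begin{equation}\label{eq:D}
 D=\frac\phi r\Bigl(\frac{x(\rho+p)}A+\chi p-q\Bigr)-\phi_rp
    +\one\,\frac{zj}{A}.
\end{equation}
\end{lemma}

\begin{proof}
The moments and $x$ are $O(r^2)$ at the center, and the moments vanish for
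large $r$, locally uniformly in $t$. Hence $\Theta$ is bounded and
Lipschitz in $t$ on compact time intervals, and no boundary terms appear
below. Since $\frac{\mathrm d}{\mathrm dx}(x/A)=A^{-2}$, the chain rule
and \eqref{eq:field} give, almost everywhere,
\[
 r\Theta_r=-\chi\Theta,\qquad
 \Theta_t=-\Theta\int_r^\infty\one\,\frac{e^\delta j}{s^2A}\dd s .
\]
By \eqref{eq:momentum} and an integration by parts,
\[
 -\int_0^\infty\phi\Theta\,\partial_t\Bigl(\frac jA\Bigr)\dd r
 =\int_0^\infty W\Bigl[\frac\phi r
   \Bigl(\frac{x(\rho+p)}A+\chi p-q\Bigr)-\phi_rp\Bigr]\dd r .
\]
By Fubini's theorem,
\[
 -\int_0^\infty\phi\Theta_t\frac jA\dd r
 =\int_0^\infty\one\,\frac{e^\delta j}{s^2A}\;s^2\Theta z\dd s
 =\int_0^\infty W\one\,\frac{zj}A\dd s .
\]
The sum of these two identities is the claim.
\end{proof}

\section{Pointwise bounds for the virial density}\label{sec:bounds}

In this section the time is fixed and \eqref{eq:H} is assumed. We bound
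$WD$ from below by an exact derivative. All inequalities to be proved are
trivial where $m=0$, so we assume $m>0$. Put
\[
 k=\frac c{\sqrt3}=0.5443\ldots,\qquad \beta=\frac Bm,\qquad
 \zeta=\frac z{3x}.
\]
The first lemma expresses the competition between the virial of a ball
and its binding energy.

\begin{lemma}\label{lem:joint}
We have $|\zeta|\le1$ and
\begin{equation}\label{eq:joint}
 \beta\le3k-1-\tfrac32k\zeta^2\le0.64-0.8\,\zeta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Define $V\ge0$ by $3mV^2=\int_0^rj^2/(\rho A)\dd s$, with integrand zero
where $\rho=0$. By \eqref{eq:moments} and \eqref{eq:H},
\[
 V\le1,\qquad \int_0^r\frac{n^2}{\rho A}\dd s\le3m(1-V^2).
\]
Cauchy--Schwarz and \eqref{eq:H} then give
\[
 \int_0^r\frac{|j|}A\dd s\le3mV,\qquad
 N(t,r)\le\sqrt3\,m\sqrt{1-V^2}.
\]
Since $\phi\le s$ and $s\Theta(s)$ is nondecreasing, the first bound
yields $|z|\le3xV$, that is, $|\zeta|\le V$. The second yields
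$\beta\le3k(1-V^2/2)-1$.
\end{proof}

Define two continuous, positive, piecewise smooth functions of $x$ by
\[
 \omega=\begin{cases}k/\sqrt A,&x\le\frac13,\\ 3cx,&x\ge\frac13,\end{cases}
 \qquad
 h=\begin{cases}\frac12(1-x-x^2-3x^3),&x\le\frac13,\\[2pt]
    2/(81x^2),&x\ge\frac13 .\end{cases}
\]
In this section, primes on $\omega$ and $h$ denote derivatives in $x$. On
the set $\{x=1/3\}$ we have $x_r=0$ almost everywhere, so we may use the
left derivatives there. Both branches satisfy $x\omega'=\chi\omega$.
Moreover,
\begin{equation}\label{eq:h}
 (3-\chi)h+xh'\ge2h+xh'\ge0 .
\end{equation}
Indeed, $2h+xh'$ vanishes for $x>1/3$. For $x\le1/3$ it equals
$1-\frac32x-2x^2-\frac{15}2x^3$, which decreases to zero at $x=1/3$.

From \eqref{eq:field} and \eqref{eq:weights} we have
$rW_r/W=(\rho+p)/A-\chi$. Therefore
\begin{equation}\label{eq:dB}
 \partial_r\Bigl(\frac{WB}\omega\Bigr)
 =\frac W\omega\Bigl[\frac{cn}{\sqrt A}-\rho
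    +\frac\beta A\bigl((x-A\chi)\rho+xp\bigr)\Bigr].
\end{equation}
For $r<R$, definition \eqref{eq:Y} gives $rz_r=-(2-\chi)z+j/A$, and hence
\begin{equation}\label{eq:dz}
 \frac{\partial_r(Wrhz^2)}{W}
 =-\bigl((3-\chi)h+xh'\bigr)z^2
  +\frac{\bigl((Ah'+h)\rho+hp\bigr)z^2+2hzj}{A}.
\end{equation}

\begin{lemma}\label{lem:interior}
For almost every $r<R$,
\[
 WD\ge\partial_r\Bigl(\frac{WB}\omega+Wrhz^2\Bigr).
\]
\end{lemma}

\begin{proof}
For $r<R$, formula \eqref{eq:D} becomes
\[
 AD=A\tau+(3x-1)\rho+(x+A\chi)p+\one\,zj .
\]
Since $n^2\le\rho\tau$, we have
\[
 A\tau+\frac{2\rho}{9\omega^2}\ge\frac{c\sqrt A}{\omega}\,n .
\]
Together with \eqref{eq:h}--\eqref{eq:dz}, this shows that $A/W$ times the
difference of the two sides in the lemma is at least $a_1\rho+a_2p+a_3j$,
where
\begin{align*}
 a_1&=3x-1+\frac A\omega-\frac2{9\omega^2}
        -\frac\beta\omega(x-A\chi)-(Ah'+h)z^2,\\
 a_2&=x+A\chi-\frac{\beta x}\omega-hz^2,\\
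 a_3&=(\one-2h)z .
\end{align*}
Because $j^2\le\rho p$, it is enough to prove $a_1,a_2\ge0$ and
$a_3^2\le4a_1a_2$.

\emph{The case $x\le1/3$.} Here $A\chi=x$. With $\sigma=\sqrt{3A/2}$ we
have $\omega=2/(3\sigma)$, and
\[
 3x-1+\frac A\omega-\frac2{9\omega^2}
 =\tfrac12-\tfrac32\sigma^2+\sigma^3
 =\tfrac12(\sigma-1)^2(2\sigma+1)\ge0 .
\]
Consequently
\[
 a_1\ge-(Ah'+h)z^2=\tfrac x2(1+6x-15x^2)z^2\ge0,\qquad
 a_3=x(1+x+3x^2)z .
\]
Next, $2h\le1-x-x^2\le\sqrt A$, because
$(1-x-x^2)^2=A-x^2(1-2x-x^2)$. As $3x\le1$, it follows that
\[
 hz^2=9x^2h\zeta^2\le\tfrac32x\sqrt A\,\zeta^2 .
\]
Since $1/k>11/6$, the first inequality in \eqref{eq:joint} gives
$\beta/\omega\le\sqrt A\,(\frac76-\frac32\zeta^2)$. The terms in $\zeta^2$
therefore cancel in $a_2$. Using $\sqrt A\le1-x$, we find
\[
 a_2\ge x\bigl(2-\tfrac76\sqrt A\bigr)\ge\tfrac x6(5+7x).
\]
Thus
\begin{align*}
 4a_1a_2-a_3^2
 &\ge\tfrac13x^2z^2\bigl[(5+7x)(1+6x-15x^2)-3(1+x+3x^2)^2\bigr]\\
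 &=\tfrac13x^2z^2\bigl(2+31x-54x^2-123x^3-27x^4\bigr).
\end{align*}
The last polynomial is concave on $[0,1/3]$ and takes the values $2$ and
$13/9$ at the endpoints. It is therefore positive.

\emph{The case $1/3<x<1/2$.} Put $y=3x-1\in(0,1/2)$. Then
\[
 \chi=1,\quad A=\tfrac13(1-2y),\quad \omega=c(1+y),\quad
 hz^2=\tfrac29\zeta^2,\quad Ah'+h=h\Bigl(1-\frac{2A}x\Bigr).
\]
We use $0.94<c<0.944$, the bound $2/(9\omega)\le c/4<0.236$, and
\eqref{eq:joint}. They give
\begin{align*}
 \omega a_1
 &=A-\frac2{9\omega}+y(\omega-\beta)+\frac{2c}9(1-5y)\zeta^2\\
 &\ge\bigl(0.097-0.367y+0.94y^2\bigr)
     +\Bigl(0.8y+\frac{2c}9(1-5y)\Bigr)\zeta^2 .
\end{align*}
The quadratic is at least $0.06$. The coefficient of $\zeta^2$ is affine
in $y$ and exceeds $0.08$ at $y=0$ and at $y=1/2$. As $|\zeta|\le1$, we
obtain $\omega a_1\ge0.14\,\zeta^2$. Similarly,
\[
 \omega a_2=x\bigl(3c(1-x)-\beta-\tfrac23c\zeta^2\bigr)
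 \ge x\bigl(2.82(1-x)-0.64\bigr)\ge0.38 ,
\]
where the last step follows from concavity and the values at $x=1/3$ and
$x=1/2$. Finally, $\omega|a_3|=\frac49c|\zeta|\le0.42|\zeta|$, and
$0.42^2<4\cdot0.14\cdot0.38$.
\end{proof}

Far from the center the inequality has room to spare, and this pays for
the localization.

\begin{lemma}\label{lem:exterior}
If $R=100M$, then $WD\ge\partial_r(WB/\omega)$ for almost every $r>R$.
\end{lemma}

\begin{proof}
For $r>R$ we have $x\le1/100$, so
\[
 A\ge0.98,\qquad \chi=x/A\le1/98,\qquad 0.544<\omega<0.55 .
\]
By \eqref{eq:D}, \eqref{eq:moments}, and the bound $|z|\le3x$,
\[
 D\ge-q-\frac{3x}A\rho\ge\tau-\rho-\frac{3x}{A}\rho .
\]
In \eqref{eq:dB} we have $x-A\chi=0$ and $\beta p\le0.64\rho$. It is
therefore enough to check that
\[
 \omega\tau+\Bigl(1-\omega-(3\omega+0.64)\frac xA\Bigr)\rho
 \ge\frac{cn}{\sqrt A}.
\]
The coefficient of $\rho$ exceeds $0.42$, and
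$4\cdot0.544\cdot0.42>0.91>c^2/0.98$. The inequality now follows from
$n^2\le\rho\tau$.
\end{proof}

\section{Exclusion of strongly bound states}\label{sec:proofs}

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:static}]
For a static solution, \eqref{eq:momentum} and \eqref{eq:field} give
\[
 (rp)_r=p+q-\frac{(x+p)(\rho+p)}A
  =\frac32\rho-\frac\rho{2A}-\tau-\frac{p(x+\rho+p)}A .
\]
Integrating from the center, we obtain
\begin{equation}\label{eq:static}
 m(r)=\int_0^r\Bigl(\frac\rho{3A}+\frac{2\tau}3\Bigr)\dd s
   +\frac23\int_0^r\frac{p(x+\rho+p)}A\dd s+\frac23\,rp(r).
\end{equation}
All terms are nonnegative, which proves \eqref{eq:H}. By
\eqref{eq:moments}, the first integrand is at least $cn/\sqrt A$. If
$m(r)>0$, then $p\rho>0$ on a subinterval of $(0,r)$, because $f$ is
continuous. The second integral is then positive, and $m(r)>cN(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
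(1) Take $R=100M$. Integrate Lemma~\ref{lem:interior} over $(0,R)$ and
Lemma~\ref{lem:exterior} over $(R,\infty)$. Both $B$ and $rz^2$ vanish at
the center. The boundary term $Wrhz^2$ at $r=R$ is nonnegative. As
$r\to\infty$, we have $W\to1$, $\omega\to k$, and $B\to cN-M$. By
Lemma~\ref{lem:virial},
\begin{equation}\label{eq:drift}
 kY'(t)\ge cN-M\qquad\text{for almost every }t\in[t_1,t_2].
\end{equation}
The function $r\Theta$ is nondecreasing and $\Theta$ is nonincreasing.
Hence
\[
 \phi\Theta\le R\,\Theta(R)
 \le R\exp\int_R^\infty\frac{M\dd s}{s(s-2M)}=\frac R{\sqrt{0.98}} .
\]
By \eqref{eq:H}, $\int_0^\infty|j|A^{-1}\dd r\le3M$. It follows that
\[
 k|Y|\le\frac{300k}{\sqrt{0.98}}\,M^2\le165M^2 .
\]
Integration of \eqref{eq:drift} over $[t_1,t_2]$ gives
$(cN-M)(t_2-t_1)\le330M^2$.

(2) For $r\ge18M$ we have $\sqrt A\ge c$, so $B_r\le n-\rho\le0$.
Therefore
\[
 0<cN-M\le cN(t,18M)-m(t,18M)\qquad\text{for all }t .
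\]
Under the stated convergence, the right side would have a nonpositive
limit by Theorem~\ref{thm:static}. This is impossible.

Finally, static solutions satisfy \eqref{eq:H} for all time. The examples
of Section~\ref{sec:shells} thus show that $c$ cannot be increased in
either statement.
\end{proof}

\begin{remark}
The non-strict inequalities above use the Vlasov equation only through
\eqref{eq:moments}, \eqref{eq:field}, \eqref{eq:momentum}, and the
conservation of $M$ and $N$. They therefore also hold for regular,
compactly supported perfect fluids whose pressure $P\ge0$, proper energy
density $e$, and proper rest-mass density $n_0$ obey $e\ge3P$ and Taub's
inequality $n_0^2\le e(e-3P)$ \cite{T}. Indeed, up to powers of
$4\pi r^2$, one has $\rho p-j^2=eP$, $\tau=e-3P$, and
$n^2/\rho\le n_0^2/e$.
\end{remark}

\section{Nearly extremal equilibria}\label{sec:shells}

It remains to construct static solutions with $M/N$ close to $c$. Static
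shells with a cutoff in angular momentum go back to Rein \cite{R99}, and
thin ones to Andr\'easson \cite{A07}. Nested shells have also been
considered as approximations of clusters of circular null orbits; see the
discussion in \cite[Sect.~9]{SL}. We prove the version that we need.

\begin{lemma}\label{lem:shell}
Let $0\le x_0<x_1<1/6$, and put $\gamma_1=\sqrt{(1-2x_1)/(1-3x_1)}$. For
every $\varepsilon>0$ there are $r_1\in(1,1+\varepsilon)$ and a $C^1$
solution of the static equations on $1\le r\le r_1$, with $m_r=\rho$ and
$A>0$, such that
\[
 m(1)=x_0,\qquad \frac{m(r_1)}{r_1}>x_1-\varepsilon,\qquad
 \gamma\le\gamma_1+\varepsilon\ \text{ on the support of }f .
\]
Moreover, $f$ and its first derivatives vanish at $r=1$ and at $r=r_1$.
\end{lemma}

\begin{proof}
It suffices to treat small $\varepsilon$ and to obtain the bounds with
$C\varepsilon$ in place of $\varepsilon$. All constants depend only on
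$x_0$ and $x_1$. Put
\[
 L_0=\frac{x_1}{1-3x_1},\qquad \gamma_0(r)=\sqrt{1+L_0/r^2},\qquad
 v(r)=\frac{L_0}{r^2+L_0}.
\]
Then $\gamma_0(1)=\gamma_1$ and $v(1)=x_1/(1-2x_1)$. For $K>0$, set
\[
 f=K\Bigl(u(r)-\log\frac\gamma{\gamma_0(r)}\Bigr)_+^2(L-L_0)_+^2,\qquad
 \mu=-u-\log\frac{\gamma_0}{\gamma_1}.
\]
This $f$ is a function of $e^\mu\gamma$ and $L$, so it solves the static
Vlasov equation. Its moments $\rho$ and $p$ are $K$ times $C^1$ functions
of $(r,u)$. These functions vanish for $u\le0$ and are positive and
increasing in $u$ for $u>0$. The field equations become
\begin{equation}\label{eq:ode}
 m_r=\rho,\qquad ru_r=v-\frac{x+p}A,\qquad m(1)=x_0,\quad u(1)=0 .
\end{equation}
Note that $u_r(1)>0$ and $u_r\le1$. The function
\[
 \Phi(\xi)=\int_{x_0}^\xi\Bigl(v(1)-\frac s{1-2s}\Bigr)
            \frac{\mathrm ds}{\sqrt{1-2s}}
\]
tends to $-\infty$ as $\xi\uparrow1/2$. Fix $x_2\in(x_1,1/2)$ with
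$\Phi(x_2)<0$. Let $(1,r_1)$ be the maximal interval with
$r_1\le1+\varepsilon$ on which the solution exists, $u>0$, and $m<x_2$.
For fixed $K$ the right sides in \eqref{eq:ode} are bounded there, so the
solution extends to $r_1$.

On this interval $u\le\varepsilon$. On the support of $f$,
\[
 w^2+\frac{L-L_0}{r^2}=\gamma^2-\gamma_0^2\le Cu .
\]
Uniformly in $K$, it follows that
\[
 \gamma=\gamma_1+O(\varepsilon),\quad p\le Cu\rho,\quad
 q=\bigl(v(1)+O(\varepsilon)\bigr)\rho,\quad
 e^\delta=\frac{1+O(\varepsilon)}{\sqrt{1-2m}} .
\]
Integrating the static form of \eqref{eq:momentum} gives
$0\le e^\delta p=\Phi(m)+O(\varepsilon)$. For small $\varepsilon$, the
mass therefore cannot reach $x_2$.

We claim that $r_1<1+\varepsilon$ for large $K$. Suppose instead that
$r_1=1+\varepsilon$ along a sequence $K\to\infty$. If $u\ge2\eta>0$
somewhere, then $u\ge\eta$ on an interval of length $\eta$. That interval
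carries mass at least $K$ times a positive constant depending on $\eta$.
Since $m<x_2$, we conclude that $\sup u\to0$, and then
$\int_1^{r_1}p\dd r\to0$. By \eqref{eq:ode},
\[
 \int_1^r\Bigl(v-\frac xA\Bigr)\frac{\mathrm ds}s\longrightarrow0
 \qquad(1\le r\le1+\varepsilon).
\]
By Helly's theorem, a subsequence of the functions $m$ converges pointwise
to a nondecreasing limit. The limit satisfies $x/A=v$ almost everywhere,
so it equals $rL_0/(r^2+3L_0)$ almost everywhere. But $x_1<1/6$ means
$3L_0<1$, and this function is then strictly decreasing for $r\ge1$. The
contradiction proves the claim.

For large $K$ we thus have $u(r_1)=0$, $p(r_1)=0$, and $u_r(r_1)\le0$.
Equation \eqref{eq:ode} now gives
\[
 x(r_1)\ge\frac{L_0}{r_1^2+3L_0}=x_1-O(\varepsilon).
\]
Since $u$ vanishes at both endpoints, so do $f$ and its first derivatives.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:static}]
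Fix $0<x_0<x_1<1/6$ and $0<\varepsilon<x_1-x_0$. Apply
Lemma~\ref{lem:shell} first with inner mass zero. This gives a shell with
flat interior, whose mass $m_0$ and outer radius $r_0$ satisfy
$m_0/x_0>r_0$. Apply it again with inner mass $x_0$. This gives a shell on
$[1,r_1]$ with outer mass $\vartheta x_0$, where $\vartheta>r_1>1$.

The static equations are invariant under
\[
 f\mapsto s^{-2}f(r/s,w,L/s^2),\qquad m\mapsto s\,m(r/s),
\]
and under adding a constant to $\mu$. Surround the first shell by $\ell$
copies of the second, scaled by $s_i=\vartheta^im_0/x_0$ for
$0\le i<\ell$. Their supports are disjoint, and the inner mass of each
copy is the outer mass of its predecessor. Fill the gaps with vacuum, and
choose the constants in $\mu$ so that $\mu$ is continuous and vanishes at
infinity. The result is a regular static solution with
$M=\vartheta^\ell m_0$.

In each copy $x\ge x_0/(1+\varepsilon)$. On the support of $f$ there,
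\[
 \gamma\sqrt A\le c':=(\gamma_1+\varepsilon)
    \sqrt{1-\frac{2x_0}{1+\varepsilon}} .
\]
Hence $\rho\le c'n/\sqrt A$ outside the first shell, and
$(1-\vartheta^{-\ell})M\le c'N$. Let $\ell\to\infty$, then
$\varepsilon\to0$, and finally $x_0,x_1\to1/6$. Since
\[
 c'\longrightarrow\sqrt{4/3}\,\sqrt{2/3}=c ,
\]
the infimum of $M/N$ over nontrivial static solutions is $c$.
\end{proof}

\section*{AI use declaration}
The results and the text of this paper were produced by an AI system. The
proofs rely on no machine computation, and they have not been refereed.

\end{document}
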